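\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{de}[theo]{Definition}
\newtheorem*{theosn}{Theorem}
\theoremstyle{remark}
\newtheorem{remar}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{nota}[theo]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Br}{\mathscr{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\rk}{rk}

\title[Splines on Freudenthal triangulations and Coxeter fans]{On the dimension of spline spaces on Freudenthal triangulations and Coxeter fans}
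\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for all $n$, $r$ and $d$, the dimension of the space of $C^r$ splines of degree at most $d$ on the Freudenthal triangulation of $\R^n$, restricted to any bounded convex domain. The corresponding graded module is free, and we give a basis made of iterated integrals. The same basis solves the dimension problem for the barycentric subdivision of a simplex and for the splits which interpolate between it and the Alfeld split. We then show that the spline modules of the fan of an irreducible finite reflection group are free for all $r$ exactly in types $A_n$, $B_3$, $H_3$ and in the dihedral types.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of the space of $C^r$ piecewise polynomial functions of degree at most $d$ on a triangulation is a basic quantity in approximation theory and in the finite element method. For $r\geqslant1$ it depends on the geometry of the triangulation, and no general formula is known, even in the plane (see \cite{LS}). In dimension three and higher, formulas valid for all $r$ and $d$ are rare.

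\smallskip

The standard uniform triangulation of $\R^n$ is the Freudenthal, or Kuhn, triangulation, which divides each unit cube into $n!$ simplices. With coordinates $y_1,\ldots,y_n$ and the convention $y_{n+1}=0$, it is cut out by the hyperplanes
\begin{equation}\label{eq:mesh}
y_i-y_j=k,\qquad 1\leqslant i<j\leqslant n+1,\quad k\in\Z.
\end{equation}
For $n=2$ the dimension of its spline spaces was computed by Chui and Wang \cite{CW}. For $n=3$ and $r=1$ it was computed by Hecklin, N\"urnberger and Zeilfelder \cite{HNZ}. To our knowledge, no formula valid in all degrees was known for any $n\geqslant4$ and $r\geqslant1$.

Near a vertex, the Freudenthal triangulation looks like the barycentric subdivision of a simplex. Two coarser subdivisions of the simplex are understood in every dimension. Schenck \cite{SchAlf} deduced the formula conjectured by Foucart and Sorokina \cite{FS} for the Alfeld split from a theorem of Terao on multiderivations \cite{Terao}, and Schenck and Sorokina \cite{SS} treated the facet split. Splines on fans of hyperplane arrangements in $\R^3$ are studied in the recent paper \cite{Checa}.

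\medskip

Our aim is to solve the dimension problem for the Freudenthal triangulation for all $n$, $r$ and $d$.

\medskip

For a non-empty bounded open convex set $\Omega\subseteq\R^n$, let $\Sp^r_d(\Omega)$ be the space of $C^r$ functions on $\Omega$ which are polynomial of degree at most $d$ on the intersection of $\Omega$ with each simplex. For $k\geqslant2$ we set
\begin{equation}\label{eq:ak}
a_k(t)=\begin{cases}
t^{kr/2}(t+t^2+\cdots+t^{k-1})&\text{if $r$ is even,}\\
(k-1)\,t^{k(r+1)/2}&\text{if $r$ is odd,}
\end{cases}
\qquad A(z)=\sum_{k\geqslant2}a_k(t)\frac{z^k}{k!}.
\end{equation}
We define a series $\Phi$ and polynomials $h_k(t)$ and $\tau_k(t)$ by
\begin{equation}\label{eq:phi}
\Phi(z)=\frac{e^z}{1-A(z)}=\sum_{k\geqslant0}h_k(t)\frac{z^k}{k!}=\exp\Big(\sum_{k\geqslant1}\tau_k(t)\frac{z^k}{k!}\Big).
\end{equation}
Thus $\tau_1=1$, $\tau_2=a_2$, $\tau_3=a_3$ and $\tau_4=a_4+3a_2^2$. A \emph{flat} is a non-empty intersection $X$ of some of the hyperplanes \eqref{eq:mesh}, the space $\R^n$ included. It defines a partition $\pi(X)$ of $\{1,\ldots,n+1\}$, in which $i$ and $j$ are in the same block when $y_i-y_j$ is constant on $X$. Our main result is the following (see theorem~\ref{theo:main} and corollary~\ref{cor:box}).

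\begin{theosn}
For all $n\geqslant1$ and $r\geqslant0$, we have
\begin{equation}\label{eq:main}
\sum_{d\geqslant0}\dim\Sp^r_d(\Omega)\,t^d=\frac{1}{(1-t)^{n+1}}\sum_{X\cap\Omega\neq\emptyset}\ \prod_{B\in\pi(X)}\tau_{|B|}(t).
\end{equation}
For the cube $\Omega=(0,N)^n$, the sum over the flats is the coefficient of $z^n/n!$ in
$$\frac{\Phi(Nz)\,\Phi'((N-1)z)}{\Phi((N-1)z)^2}.$$
\end{theosn}

The proof shows that a graded module of splines is free. We also prove that, from rank four on, type $A$ is the only irreducible Coxeter type for which such a freeness holds for all $r$ (theorem~\ref{theo:coxeter}).

\medskip

In section~\ref{sec:def} we recall the spline modules and show how to assemble a basis from contributions of the flats. Splitting a Hilbert series into such contributions by M\"obius inversion is an idea of Solomon and Terao \cite{ST}.

\smallskip

In section~\ref{sec:int} we construct a basis for the braid arrangement out of iterated integrals. The simple integrals among them are the known integral expressions for quasi-invariants and multiderivations in type $A$ (see \cite{BM} and \cite{FWY}). The new point is that iterating them over disjoint sets of variables preserves the order of smoothness and produces all splines.

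\smallskip

The main theorem is proved in section~\ref{sec:main}. In section~\ref{sec:ex} we make it explicit for boxes, find the least degree of a compactly supported spline, and treat the splits of a simplex. We end with the other reflection groups.

\section{Definitions}\label{sec:def}

We fix $r\geqslant0$ and we set $m=r+1$ throughout the paper.

\subsection{Spline modules}

Let $V$ be a finite dimensional real vector space and $S$ its graded ring of polynomial functions. Let $\A$ be a finite set of linear hyperplanes $H=\ker\alpha_H$, and let $U\subseteq V$ be a non-empty open convex cone. A \emph{chamber} of $(\A,U)$ is a connected component of $U\setminus\bigcup_{H\in\A}H$. A \emph{wall in $H$} is a pair of chambers which are separated by $H$ and by no other hyperplane of $\A$. We write $c(\A,U)$ for the number of chambers and $w(\A,U)$ for the number of walls. We omit $U$ from the notation when $U=V$.

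\begin{de}
The spline module $M(\A,U)$ is the graded $S$-algebra of all families $(f_C)$ of polynomials, indexed by the chambers, such that $\alpha_H^m$ divides $f_C-f_{C'}$ for every $H\in\A$ and every wall $\{C,C'\}$ in $H$.
\end{de}

These families are exactly the $C^r$ piecewise polynomial functions on $U$. In the affine situation one takes cones over the domain and over the hyperplanes, and homogenization identifies the splines of degree at most $d$ with the part of degree $d$ of the spline module (see \cite{BR}).

The module $M(\A,U)$ is torsion free. Its rank is $c(\A,U)$, since it contains every family of multiples of $\prod_H\alpha_H^m$.

\begin{nota}
Let $L(\A,U)$ be the set of intersections of hyperplanes of $\A$ which meet $U$, the space $V$ included. We call them flats and order them by reverse inclusion. We write $\rk X$ for the codimension of $X$ and $\mu$ for the M\"obius function, and we set
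$$\A_X=\{H\in\A\ ;\ X\subseteq H\},\qquad \mu(X)=\mu(V,X),\qquad \nu(X)=\sum_{H\in\A_X}|\mu(H,X)|.$$
\end{nota}

The walls in $H$ correspond to the chambers cut out in $U\cap H$ by the other hyperplanes. Zaslavsky's formula for the dissection of an open convex set \cite{Zas}, applied to $U$ and to each $U\cap H$, therefore gives
\begin{equation}\label{eq:zas}
c(\A,U)=\sum_{X\in L(\A,U)}|\mu(X)|,\qquad w(\A,U)=\sum_{X\in L(\A,U)}\nu(X).
\end{equation}

If $Y\leqslant X$, then $M(\A_Y)\subseteq M(\A_X)$, and restriction of functions maps $M(\A_X)$ to $M(\A,U)$. In the other direction, let $p\in U$ and let $X$ be the intersection of the hyperplanes through $p$. The chambers whose closure contains $p$ correspond bijectively to the chambers of $\A_X$. Keeping only the polynomials attached to them defines a graded $S$-linear map
$$\rho_p:M(\A,U)\to M(\A_X).$$
It is a left inverse of the restriction map. In particular, $M(\A_X)$ is free whenever $M(\A,U)$ is.

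\subsection{Freeness criteria}

The first criterion is the analogue for splines of Saito's criterion, and goes back to Rose \cite{Rose}.

\begin{lem}\label{lem:saito}
A family of $c(\A,U)$ homogeneous elements of $M(\A,U)$ is a basis if and only if it is linearly independent over $S$ and the sum of its degrees is $m\,w(\A,U)$.
\end{lem}

\begin{proof}
Let $c=c(\A,U)$, let $w_H$ be the number of walls in $H$, and set $Q=\prod_H\alpha_H^{mw_H}$. The walls in a given $H$ are disjoint pairs of chambers. By subtracting columns, we see that $Q$ divides the determinant of any $c$ splines. If our family is independent and has the stated degree sum, its determinant is a non-zero constant multiple of $Q$. It is then a basis by Cramer's rule.

Conversely, localize $M(\A,U)\subseteq S^c$ at a prime of height one. At $(\alpha_H)$ only the $w_H$ congruences in $H$ remain, and at the other primes none remains. Hence the determinant of a basis is a non-zero constant multiple of $Q$.
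\end{proof}

\begin{cor}\label{cor:prod}
Suppose that $\A=\A'\cup\A''$ and that the spans of the linear forms of $\A'$ and of $\A''$ meet only in $0$. Given homogeneous bases $(f_i)$ of $M(\A')$ and $(g_j)$ of $M(\A'')$, the products $f_ig_j$ form a basis of $M(\A)$.
\end{cor}

\begin{proof}
The matrix of the products is a Kronecker product, so its determinant is not zero. Moreover $w(\A)=w(\A')c(\A'')+c(\A')w(\A'')$, and lemma~\ref{lem:saito} applies.
\end{proof}

\begin{prop}\label{prop:glue}
Suppose that for each $X\in L(\A,U)$ we are given a family $\T_X$ of $|\mu(X)|$ homogeneous elements of $M(\A_X)$ such that
\begin{equation}\label{eq:gen}
M(\A_X)=S\T_X+\sum_{Y<X}M(\A_Y).
\end{equation}
Then the restrictions of the elements of all the $\T_X$ form a basis of $M(\A,U)$.
\end{prop}

\begin{proof}
By induction, the families $\T_Y$ with $Y\leqslant X$ together generate $M(\A_X)$. By \eqref{eq:zas} their total cardinality is the rank of $M(\A_X)$, so they form a basis. Lemma~\ref{lem:saito}, formula \eqref{eq:zas} and another induction show that the degrees in $\T_X$ add up to $m\nu(X)$. The whole family therefore has $c(\A,U)$ elements and degree sum $m\,w(\A,U)$. It remains to prove that it is independent.

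Consider a non-trivial relation $\sum_Yg_Y=0$ on $U$, where $g_Y$ is an $S$-linear combination of $\T_Y$. Let $X$ be maximal among the flats which occur with a non-zero coefficient. Choose $p\in X\cap U$ on no hyperplane of $\A\setminus\A_X$. If $Y\neq X$ occurs, then $Y\not\geqslant X$, so $\A_X\cap\A_Y=\A_Z$ for some flat $Z<X$, and $\rho_p(g_Y)\in M(\A_Z)$. Thus $g_X=\rho_p(g_X)$ is a combination of the $\T_Z$ with $Z<X$. This contradicts the independence of our basis of $M(\A_X)$.
\end{proof}

\section{Properties of the iterated integrals}\label{sec:int}

Let $x_1,x_2,\ldots$ be coordinates on $V$, and let $I$ be a set of $\ell$ indices. The braid arrangement $\Br_I$ consists of the hyperplanes $x_i=x_j$ with $i\neq j$ in $I$. Its chambers $x_{\sigma_1}<\cdots<x_{\sigma_\ell}$ are indexed by the orderings $\sigma$ of $I$.

\subsection{Smoothness}

Let $q=\lfloor m/2\rfloor$. For $B=\{b_1<\cdots<b_k\}\subseteq I$ with $k\geqslant2$ and for $1\leqslant j\leqslant k-1$, we set
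$$P_B(s)=\prod_{i\in B}(s-x_i),\qquad
\omega_{B,j}(s)=\begin{cases}
s^{j-1}P_B(s)^q&\text{if }m=2q+1,\\
P_B(s)^q/(s-x_{b_j})&\text{if }m=2q.
\end{cases}$$
These are homogeneous polynomials in $(s,x)$, and $\sum_jt^{1+\deg\omega_{B,j}}=a_k(t)$.

\begin{de}
A word on $I$ is a sequence $u=(B_1,j_1)\cdots(B_p,j_p)$ of such pairs in which the blocks $B_1,\ldots,B_p$ are pairwise disjoint. Its support is $B_1\cup\cdots\cup B_p$. For $x$ with positive coordinates we set
$$F_u(x)=\int\omega_{B_1,j_1}(s_1)\cdots\omega_{B_p,j_p}(s_p)\,\dd s_1\cdots\dd s_p,$$
where the domain of integration is defined by
\begin{equation}\label{eq:domain}
0\leqslant s_1\leqslant\cdots\leqslant s_p,\qquad s_\beta\leqslant x_i\quad(1\leqslant\beta\leqslant p,\ i\in B_\beta).
\end{equation}
For the empty word we set $F_u=1$.
\end{de}

Consider the integral of a polynomial in $(s,x)$ over a bounded domain defined by $0\leqslant s_1\leqslant\cdots\leqslant s_p$ and by some inequalities $s_\beta\leqslant x_i$. It is a polynomial in $x$ as long as the relative order of the $x_i$ occurring in these inequalities is fixed. Indeed, these $x_i$ cut the half-line into intervals, and distributing the $s_\beta$ among the intervals divides the domain into products of simplices.

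In particular, on the positive part of the chamber $\sigma$, the function $F_u$ agrees with a polynomial $F_{u,\sigma}$, which is homogeneous of degree $\sum_\beta(1+\deg\omega_{B_\beta,j_\beta})$. From now on, $F_u$ denotes the family $(F_{u,\sigma})_\sigma$.

\begin{prop}\label{prop:smooth}
For every word $u$ on $I$, we have $F_u\in M(\Br_I)$.
\end{prop}

\begin{proof}
Consider a wall in the hyperplane $x_a=x_b$. If $a$ or $b$ is not in the support of $u$, the two polynomials are equal. Otherwise we may assume that $a\in B_\beta$ and $b\in B_\gamma$ with $\beta\leqslant\gamma$.

Let $G$ be the integral obtained from $F_u$ by dropping the inequality $s_\beta\leqslant x_a$. Its domain is still bounded, because $|B_p|\geqslant2$, and it no longer involves $x_a$. So $G$ is given by the same polynomial on both chambers. Where $x_b<x_a$, the dropped inequality follows from $s_\beta\leqslant s_\gamma\leqslant x_b$, and $F_u=G$. Where $\delta=x_b-x_a>0$, the difference $G-F_u$ is an integral over a bounded set on which
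$$x_a\leqslant s_\beta\leqslant s_\gamma\leqslant x_b.$$

Let $e_a$ be the exponent of $s-x_a$ in $\omega_{B_\beta,j_\beta}$, and $e_b$ that of $s-x_b$ in $\omega_{B_\gamma,j_\gamma}$. On this set the integrand is $O(\delta^{e_a+e_b})$. If $\beta=\gamma$, then $e_a+e_b\geqslant m-1$ and the set has volume $O(\delta)$. If $\beta<\gamma$, then $e_a+e_b\geqslant m-2$ and the set has volume $O(\delta^2)$. In both cases the polynomial $G-F_u$ is $O(\delta^m)$ as $x$ approaches any point of a non-empty open subset of the hyperplane. Hence it is divisible by $(x_b-x_a)^m$.
\end{proof}

\subsection{Independence}

\begin{lem}\label{lem:det}
For $B=\{b_1<\cdots<b_k\}$, the determinant of the matrix $\big(\int_{x_{b_i}}^{x_{b_{i+1}}}\omega_{B,j}(s)\,\dd s\big)_{1\leqslant i,j\leqslant k-1}$ is a non-zero polynomial.
\end{lem}

\begin{proof}
Fix real values $x_{b_1}<\cdots<x_{b_k}$, and suppose that the $k-1$ integrals of $\omega=\sum_jc_j\omega_{B,j}$ vanish, with $c_j\in\R$. Then $\omega$ has a zero in each of the $k-1$ open intervals.

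If $m$ is odd, then $\omega=gP_B^q$ with $g=\sum_jc_js^{j-1}$ of degree at most $k-2$, so $g=0$. If $m$ is even, then $\omega=gP_B^{q-1}$ with $g=\sum_jc_jP_B/(s-x_{b_j})$. This polynomial has degree at most $k-1$ and vanishes also at $x_{b_k}$, so again $g=0$. In both cases all the $c_j$ are zero.
\end{proof}

\begin{lem}\label{lem:tri}
Let $u=v\,(B,j)$ be a word with last block $B$, and let $b$ be the first element of $B$ in the ordering $\sigma$.
\begin{enumerate}[a)]
\item The polynomial $F_{u,\sigma}$ depends only on the initial segment of $\sigma$ which ends with $b$.
\item If the elements before $b$ form an ordering $\sigma'$ of $I\setminus B$, then
$$F_{u,\sigma}=F_{v,\sigma'}\int_0^{x_b}\omega_{B,j}(s)\,\dd s-R,$$
where the polynomial $R$ depends only on $u$ and $\sigma'$.
\end{enumerate}
\end{lem}

\begin{proof}
In \eqref{eq:domain} every $s_\beta$ is at most $x_b$. The inequalities which involve coordinates larger than $x_b$ are therefore redundant, and a) follows. In the situation of b), the blocks of $v$ lie in $I\setminus B$, so $s_{p-1}<x_b$ on the whole domain of $F_v$ (we put $s_0=0$). The last variable then runs over $[s_{p-1},x_b]$, and we write $\int_{s_{p-1}}^{x_b}=\int_0^{x_b}-\int_0^{s_{p-1}}$.
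\end{proof}

\begin{prop}\label{prop:indep}
Let $0\leqslant e\leqslant\ell$, and let $f=\sum_ug_uF_u$ with $g_u\in S$. If $f_\sigma$ depends only on $(\sigma_1,\ldots,\sigma_e)$, then $g_u=0$ for every non-empty word $u$ whose last block has at most $\ell-e$ elements. In particular, the $F_u$ are linearly independent over $S$.
\end{prop}

\begin{proof}
The second statement follows from the first with $f=0$ and $e=0$. We use induction on $\ell$. For $\ell\leqslant1$ there is only the empty word.

Suppose that the first statement fails. Among the last blocks of the non-empty words with $g_u\neq0$, choose one of least cardinality, say $B$. Then $|I\setminus B|\geqslant e$. Fix an ordering $\sigma'$ of $I\setminus B$. For each $b\in B$, let $\sigma^b$ be an ordering of $I$ which starts with $\sigma'$ followed by $b$. By assumption, $f_{\sigma^b}$ does not depend on $b$.

Every other last block which occurs has at least $|B|$ elements, so it meets $I\setminus B$. By lemma~\ref{lem:tri}~a), the corresponding $F_{u,\sigma^b}$ do not depend on $b$ either. Lemma~\ref{lem:tri}~b) now gives, for all $b,b'\in B$,
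$$\sum_j\Big(\sum_vg_{v(B,j)}F_{v,\sigma'}\Big)\int_{x_{b'}}^{x_b}\omega_{B,j}(s)\,\dd s=0,$$
where $v$ runs over the words on $I\setminus B$. By lemma~\ref{lem:det}, each inner sum is zero. This holds for every $\sigma'$, so all the $g_{v(B,j)}$ vanish by the induction hypothesis. This contradicts the choice of $B$.
\end{proof}

\begin{theo}\label{theo:braid}
The $F_u$, where $u$ runs over the words on $I$, form a basis of $M(\Br_I)$, and $\sum_ut^{\deg F_u}=h_\ell(t)$.
\end{theo}

\begin{proof}
A word on $I$ consists of a set of unused indices and a sequence of pairs $(B,j)$. The exponential generating series of the words, weighted by $t^{\deg F_u}$, is therefore $e^z/(1-A(z))=\Phi(z)$.

We have $a_k(1)=k-1$ and $a_k'(1)=m\binom k2$. Hence at $t=1$ we get $1-A=(1-z)e^z$ and $\partial_tA=mz^2e^z/2$, so that
$$\Phi|_{t=1}=\frac1{1-z},\qquad \partial_t\Phi|_{t=1}=\frac{mz^2}{2(1-z)^2}.$$
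For $\ell\geqslant1$ there are thus $\ell!=c(\Br_I)$ words, and their degrees add up to $m(\ell-1)\ell!/2=m\,w(\Br_I)$. We conclude with propositions~\ref{prop:smooth} and~\ref{prop:indep} and lemma~\ref{lem:saito}.
\end{proof}

\begin{remar}
For $r=0$, the $h_\ell$ are the Eulerian polynomials, and \eqref{eq:phi} is the classical generating series for the Betti numbers of the permutohedral varieties (see \cite{Stem}).
\end{remar}

\subsection{Decomposition along the flats}

The flats of $\Br_I$ correspond to the partitions $\pi$ of $I$, ordered by refinement. We call a non-empty word a \emph{Lyndon word} if its first block contains the least element of its support. For a partition $\pi$, let $\T_\pi$ be the family of all products
$$\prod_{B\in\pi,\ |B|\geqslant2}F_{u_B},\qquad\text{where $u_B$ is a Lyndon word with support $B$.}$$

\begin{prop}\label{prop:adapted}
Let $X$ be the flat of $\Br_I$ corresponding to $\pi$. Then $\T_\pi$ has $|\mu(X)|$ elements and satisfies \eqref{eq:gen}. Moreover,
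$$\sum_{f\in\T_\pi}t^{\deg f}=\prod_{B\in\pi}\tau_{|B|}(t).$$
\end{prop}

\begin{proof}
We use the standard triangularity of Lyndon words in a shuffle algebra \cite{Rad}. If $u$ and $v$ have disjoint supports, sorting the variables of integration shows that $F_uF_v$ is the sum of the $F_{u'}$ over all shuffles $u'$ of $u$ and $v$.

Compare disjoint blocks by their least elements. Cut a word $u$ before each block which is smaller than all the previous ones. This gives the unique factorization $u=u_1\cdots u_k$ into Lyndon words with decreasing first blocks. For $i<i'$, every block of $u_i$ is larger than the first block of $u_{i'}$. So $u$ is the lexicographically largest shuffle of $u_1,\ldots,u_k$, and
$$F_{u_1}\cdots F_{u_k}=F_u+(\text{terms $F_{u'}$ with $u'$ a smaller rearrangement of $u$}).$$
By theorem~\ref{theo:braid}, these products form a basis of $M(\Br_I)$. They are exactly the elements of all the families $\T_{\pi'}$.

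Apply this to each block of $\pi$ and use corollary~\ref{cor:prod}. We find that the $\T_{\pi'}$ with $\pi'\leqslant\pi$ together form a basis of $M((\Br_I)_X)$. This gives \eqref{eq:gen}, and it gives the cardinality by \eqref{eq:zas} and induction.

Finally, $p$ given pairs with disjoint blocks can be arranged into a Lyndon word in $(p-1)!$ ways. So the generating series of the Lyndon words with full support is
\[\sum_{p\geqslant1}\frac{A(z)^p}{p}=\log\Phi(z)-z=\sum_{k\geqslant2}\tau_k(t)\frac{z^k}{k!}.\qedhere\]
\end{proof}

\section{Dimension formula for Freudenthal triangulations}\label{sec:main}

\subsection{Statement of the main theorem}

Let $\Omega\subseteq\R^n$ be a non-empty bounded open convex set. We identify $\R^n$ with the hyperplane $y_0=1$ of $V=\R^{n+1}$. Let $U$ be the open cone over $\Omega$. Let $\A$ be the finite set of those hyperplanes $y_i-y_j=ky_0$, with $i,j,k$ as in \eqref{eq:mesh}, which meet $U$. Then $M(\A,U)_d\simeq\Sp^r_d(\Omega)$, and $L(\A,U)$ is identified with the set of flats of \eqref{eq:mesh} which meet $\Omega$.

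Such a flat $X$ contains a point $v\in\Z^n$: in each block of $\pi(X)$ which does not contain $n+1$, give the value $0$ to one coordinate. The point $v$ need not lie in $\Omega$. We fix one such point for each $X$ and we take on $V$ the coordinates
\begin{equation}\label{eq:coord}
x_i=y_i-(v_i-1)y_0\quad(1\leqslant i\leqslant n),\qquad x_{n+1}=y_0.
\end{equation}
Let $\T_X$ be the family $\T_{\pi(X)}$ in these coordinates.

\begin{theo}\label{theo:main}
The module $M(\A,U)$ is free, and the families $\T_X$ with $X\cap\Omega\neq\emptyset$ together form a basis. Consequently formula \eqref{eq:main} holds. A basis of $\Sp^r_d(\Omega)$ is given by the functions $g\cdot f|_{y_0=1}$, where $f$ runs over these families and $g$ runs over the monomials in $y_1,\ldots,y_n$ of degree at most $d-\deg f$.
\end{theo}

\subsection{Proof of theorem~\ref{theo:main}}

Let $X$ be a flat which meets $\Omega$. In the coordinates \eqref{eq:coord}, the cones over the hyperplanes \eqref{eq:mesh} through $v$ are exactly the hyperplanes $x_i=x_j$. Those which contain $X$ all meet $U$, and they are those for which $i$ and $j$ lie in the same block of $\pi(X)$. So $\A_X$ is the localization of $\Br_{\{1,\ldots,n+1\}}$ at the flat corresponding to $\pi(X)$.

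Condition \eqref{eq:gen} involves only $\A_X$ and $\T_X$, and not the choices made for the other flats. By proposition~\ref{prop:adapted}, it holds for each $X$, and $\T_X$ has $|\mu(X)|$ elements. Proposition~\ref{prop:glue} then gives the basis. Its degrees are given by proposition~\ref{prop:adapted}, and the Hilbert series of $S$ is $(1-t)^{-n-1}$. This proves \eqref{eq:main}. The last statement follows by setting $y_0=1$ in degree $d$. \qed

\section{Examples}\label{sec:ex}

\subsection{Case of boxes}

\begin{cor}\label{cor:box}
Let $\Omega=\prod_{i=1}^n(0,N_i)$ with positive integers $N_i$. The number of flats which meet $\Omega$ and have partition $\pi$ is
$$\prod_{i\in B_0\setminus\{n+1\}}(N_i-1)\prod_{B\in\pi\setminus\{B_0\}}\Big(\prod_{i\in B}N_i-\prod_{i\in B}(N_i-1)\Big),$$
where $B_0$ is the block of $n+1$. If all the $N_i$ equal $N$, the sum over the flats in \eqref{eq:main} is the coefficient of $z^n/n!$ in $\Phi(Nz)\Phi'((N-1)z)/\Phi((N-1)z)^2$.
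\end{cor}

\begin{proof}
A flat with partition $\pi$ assigns an integer value to each coordinate in $B_0$. For each other block $B$ it prescribes a lattice line of direction $(1,\ldots,1)$ in $\R^B$. If this line meets $\prod_{i\in B}(0,N_i)$, it crosses this box along the diagonals of a chain of unit cubes. It is determined by the first cube of the chain, which can be any cube whose lowest vertex has a zero coordinate. This gives the count.

If all the $N_i$ equal $N$, the exponential generating series of the sums is therefore
$$\Big(\sum_{k\geqslant0}\tau_{k+1}\frac{(N-1)^kz^k}{k!}\Big)\exp\Big(\sum_{k\geqslant1}\tau_k\big(N^k-(N-1)^k\big)\frac{z^k}{k!}\Big).$$
The first factor is $(\Phi'/\Phi)((N-1)z)$, and the second is $\Phi(Nz)/\Phi((N-1)z)$.
\end{proof}

\begin{ex}
For the cube $(0,N)^3$, the sum over the flats is
$$1+(9N-6)\tau_2+(6N^2-9N+4)\tau_3+3(N-1)(2N-1)\tau_2^2+(N-1)^3\tau_4.$$
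For $r=0$ this gives $\dim\Sp^0_1=(N+1)^3$, the number of vertices. For $r=1$, the case treated in \cite{HNZ}, we have $(\tau_2,\tau_3,\tau_4)=(t^2,2t^3,6t^4)$, so that $\dim\Sp^1_3=12N^2+18N+4$. For $r=2$ we have $(\tau_2,\tau_3,\tau_4)=(t^3,\ t^4+t^5,\ t^5+4t^6+t^7)$.
\end{ex}

Our next statement is due to de Boor and DeVore \cite{BD} when $n=2$.

\begin{cor}
The least degree of a non-zero compactly supported $C^r$ spline on the Freudenthal triangulation of $\R^n$ is $(n+1)r/2+1$ if $r$ is even, and $(n+1)(r+1)/2$ if $r$ is odd.
\end{cor}

\begin{proof}
Call this number $d_0$. By \eqref{eq:ak}, no word with a support of $n+1$ elements has degree less than $d_0$. So for $d<d_0$ the vertices do not contribute to $\dim\Sp^r_d((0,N)^n)$, which is then $O(N^{n-1})$ by corollary~\ref{cor:box}. A non-zero compactly supported spline would have on the order of $N^n$ integer translates with disjoint supports in the cube. Hence none exists for $d<d_0$.

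For the converse, recall from \cite{BHR} that the box spline of a list of $k$ vectors spanning $\R^n$ has degree $k-n$. It is of class $C^{r}$ if at least $r+2$ vectors must be removed before the list ceases to span. Take the standard basis vectors and their sum, each $q+1$ times, and omit one copy of one vector if $m$ is even. This box spline is piecewise polynomial with respect to \eqref{eq:mesh}, is of class $C^r$ and has degree $d_0$.
\end{proof}

\subsection{Splits of a simplex}

Let $x_1,\ldots,x_{n+1}$ be the barycentric coordinates on an $n$-simplex, and let $1\leqslant e\leqslant n$. Let $\Delta_e$ be the subdivision obtained by stellar subdivisions at the barycentres of all faces of dimension $n,n-1,\ldots,n-e+1$, in this order. Its cells are defined by prescribing the $e$ smallest coordinates and their order. Thus $\Delta_1$ is the Alfeld split, $\Delta_2$ is the facet split, and $\Delta_n$ is the barycentric subdivision, which is the symmetric Powell--Sabin split for $n=2$ and the symmetric Worsey--Piper split for $n=3$.

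\begin{cor}
For all $n$, $e$ and $r$, the module of $C^r$ splines on the cone over $\Delta_e$ is free, and the spaces $\Sp^r_d(\Delta_e)$ of $C^r$ splines of degree at most $d$ satisfy
$$\sum_{d\geqslant0}\dim\Sp^r_d(\Delta_e)\,t^d=\frac1{(1-t)^{n+1}}\Big(1+\sum_{i=0}^{e-1}\binom{n+1}{i}h_i(t)\,a_{n+1-i}(t)\Big).$$
\end{cor}

\begin{proof}
This module consists of the $f\in M(\Br_{\{1,\ldots,n+1\}})$ such that $f_\sigma$ depends only on $(\sigma_1,\ldots,\sigma_e)$. By lemma~\ref{lem:tri}~a), it contains $1$ and every $F_u$ whose last block has more than $n+1-e$ elements. By theorem~\ref{theo:braid} and proposition~\ref{prop:indep}, these elements form a basis. We count them according to the number $i$ of indices outside the last block.
\end{proof}

The cases $e=1$ and $e=2$ recover the formulas of \cite{SchAlf} and \cite{SS}.

\subsection{Other reflection groups}

Terao's theorem on multiderivations \cite{Terao} holds for all finite Coxeter groups, so one might expect the same of theorem~\ref{theo:braid}. This is not the case.

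\begin{theo}\label{theo:coxeter}
Let $\A$ be the reflection arrangement of a finite real reflection group $W$. The following conditions are equivalent:
\begin{enumerate}[a)]
\item $M(\A)$ is free for all $r$;
\item $M(\A)$ is free for infinitely many $r$;
\item each irreducible component of $W$ is dihedral or of type $A_n$, $B_3$ or $H_3$.
\end{enumerate}
\end{theo}

We include a proof in rank three for completeness, and we claim no priority for that case (compare \cite{Checa}).

\subsubsection{Preliminary results}

Freeness, and the degrees of a basis, are unchanged when we divide $V$ by the intersection of all the hyperplanes. So we assume that this intersection is $0$. For a flat or a face $X$, let $J_X$ be the ideal generated by the $\alpha_H^m$ with $X\subseteq H$. We use the following two facts.

\begin{enumerate}[(F1)]
\item Let $\mathcal{R}/\mathcal{J}$ be the cellular chain complex whose term of degree $i$ is $\bigoplus_{\dim F=i}S/J_F$, where $F$ runs over the faces of the fan of $\A$. Its top homology is $M(\A)$. This module is free if and only if all the other homology modules vanish. This is the theorem of \cite{SchSpec} for triangulated balls, applied to the star of the origin in our simplicial fan.
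\item Let $d\geqslant m$ and $a=d-m+1$. Identify the dual of $S_d$ with the forms of degree $d$ on $V^*$. The annihilator of $\alpha_H^mS_{d-m}$ consists of the forms which vanish to order at least $a$ at the point $[\alpha_H]\in\PP(V^*)$ (see \cite{EI}).
\end{enumerate}

Write the Hilbert series of $S/J_X$ as $K_X(t)/(1-t)^{\dim V}$. Then $K_X$ is the product of $(1-t)^{\rk X}$ with the Hilbert series of an Artinian algebra in $\rk X$ variables. If $M(\A)$ is free, so is each $M(\A_X)$. In that case let $h_X(t)$ be the sum of the $t^{\deg f}$ over a homogeneous basis of $M(\A_X)$, and define $\tau_X$ by $h_X=\sum_{Y\leqslant X}\tau_Y$.

\begin{lem}\label{lem:tau}
If $M(\A)$ is free, then each $\tau_X$ has non-negative coefficients with sum $|\mu(X)|$, and
\begin{equation}\label{eq:K}
K_X=\sum_{Y\leqslant X}(-1)^{\rk Y}\tau_Y.
\end{equation}
\end{lem}

\begin{proof}
The sum of the coefficients is given by \eqref{eq:zas}. For a face $F$ and a point $p$ in its relative interior, we have $(\rho_pf)_C=f_{FC}$, where $FC$ is the product in the face semigroup of $\A$. So this semigroup acts on the right on $M(\A)$, and $F$ acts as a projection onto $M(\A_X)$, where $X$ is the span of $F$. By \cite{Brown}, the simple modules of the semigroup algebra have dimension one and are indexed by the flats: on the module indexed by $Y$, the face $F$ acts by $1$ if $F\subseteq Y$ and by $0$ otherwise.

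Let $\eta_{Y,d}$ be the multiplicity of this simple module in the part of degree $d$ of $M(\A)/S_+M(\A)$. Taking the trace of $F$ gives $h_X=\sum_{Y\leqslant X}\sum_d\eta_{Y,d}t^d$. Hence $\tau_Y=\sum_d\eta_{Y,d}t^d$ has non-negative coefficients.

By \eqref{eq:zas}, the fan of $\A_X$ has $\sum_{Y\leqslant Z\leqslant X}|\mu(Y,Z)|$ faces with span $Y$. So (F1), applied to $\A_X$, gives
$$h_X=\sum_{Y\leqslant Z\leqslant X}(-1)^{\rk Y}|\mu(Y,Z)|K_Y.$$
Therefore $(-1)^{\rk Z}\tau_Z=\sum_{Y\leqslant Z}\mu(Y,Z)K_Y$, and \eqref{eq:K} follows by M\"obius inversion.
\end{proof}

\subsubsection{Types $B_3$ and $H_3$}

The points $[\alpha_H]$ with $H\in\A_X$ are collinear when $\rk X=2$. We select some of these lines $L$ in $\PP(V^*)$ and give them weights $w_L$. In type $B_3$, we take the three lines with four points, with weight $1/2$, and the four lines with three points, with weight $1/4$. In type $H_3$, we take the six lines with five points, with weight $1/2$.

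In type $B_3$, a short root lies on two lines of the first kind, and a long root lies on one line of the first kind and two of the second kind. In type $H_3$, each root lies on two of the six lines. So the weights of the lines through each point add up to $1$. Counting pairs of lines shows that any two of them meet at one of the points. The total weight $\kappa$ is $5/2$ in type $B_3$ and $3$ in type $H_3$.

Let $\Sigma$ be the blow-up of the complex projective plane at the points $[\alpha_H]$. Let $\Lambda$ be the pull-back of a general line and $E$ the sum of the exceptional curves, so that $K_\Sigma=-3\Lambda+E$. The strict transforms of our lines, still denoted by $L$, are pairwise disjoint and satisfy $L^2<0$. In the rational Picard group we have
\begin{equation}\label{eq:weights}
\kappa\Lambda-E=\sum_Lw_LL.
\end{equation}

\begin{prop}\label{prop:rank3}
In types $B_3$ and $H_3$, the module $M(\A)$ is free for all $r$. Moreover $(S/J_0)_d=0$ for $d>\kappa(m-1)/(\kappa-1)$.
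\end{prop}

\begin{proof}
The cellular complex with constant coefficients has homology only in top degree. By (F1), it suffices to prove that
$$\bigoplus_{\dim F=2}J_F\to\bigoplus_{\dim F=1}J_F\to J_0\to0$$
is exact. The rays in a given hyperplane are connected by the $2$-faces in that hyperplane. So the cokernel of the first map has one generator for each $H\in\A$, and its relations are generated by the syzygies of the families $(\alpha_H^m)_{H\in\A_X}$ with $\rk X=2$. We must show that these generate all the syzygies of $(\alpha_H^m)_{H\in\A}$.

Let $d\geqslant m$ and $a=d-m+1$. By (F2), the dual statement in degree $d$ is the following. Suppose that jets of order $a-1$ are given at the points $[\alpha_H]$, and that for each flat $X$ of rank two some form of degree $d$ has these jets at the points of $\A_X$. Then some form of degree $d$ has all these jets.

Set $D=d\Lambda-aE$. The obstruction to the existence of this form is a class $\xi\in H^1(\Sigma,D)$. By assumption, $\xi$ vanishes on an open neighbourhood of each $L$, namely the complement of the exceptional curves which do not meet $L$. Since the curves $L$ are disjoint, $\xi$ vanishes on every subscheme $\Gamma=\sum c_LL$ with $c_L\geqslant0$. It is therefore enough to find such a $\Gamma$ with $H^1(\Sigma,D-\Gamma)=0$.

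We use the Kawamata--Viehweg vanishing theorem (see \cite[Section 9.1]{Laz}), together with Serre duality: if an integral divisor $G$ is numerically equivalent to $\varepsilon\Lambda+\sum\delta_LL$ with $\varepsilon>0$ and $0\leqslant\delta_L<1$, then $H^1(K_\Sigma+G)=H^1(-G)=0$. By \eqref{eq:weights} there are three cases.
\begin{itemize}
\item If $d+3>\kappa(a+1)$, take $c_L=\lfloor(a+1)w_L\rfloor$ and $G=D-\Gamma-K_\Sigma$.
\item If $d<\kappa a$, take $c_L=\lceil aw_L\rceil$ and $G=\Gamma-D$.
\item Otherwise $\kappa=3$ and $d=3a$. With $c_L=\lceil a/2\rceil$, the class of $D-\Gamma$ is $0$ or $K_\Sigma$, and its $H^1$ vanishes because $\Sigma$ is rational.
\end{itemize}
This proves freeness.

Finally, the divisor $\Lambda'=\Lambda+\sum_LL/|L^2|$ is nef and orthogonal to each $L$. So $D\cdot\Lambda'=(d-\kappa a)\,\Lambda\cdot\Lambda'$, and $D$ is not effective when $d<\kappa a$. By (F2), this is the last assertion.
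\end{proof}

\subsubsection{Proof of theorem~\ref{theo:coxeter}}

A spline module is isomorphic to the kernel of a map $S^{c(\A)}\oplus S^{w(\A)}\to S^{w(\A)}$, so it is free in rank at most two. With theorem~\ref{theo:braid}, proposition~\ref{prop:rank3} and corollary~\ref{cor:prod}, this shows that c) implies a). Clearly a) implies b).

Suppose that b) holds and that c) fails. Then $W$ has a parabolic subgroup of type $D_4$, $B_4$, $F_4$ or $H_4$. Since freeness passes to localizations, we may assume that $W$ is of one of these types. We let $m$ tend to infinity through the values for which $M(\A)$ is free. The contradiction comes from a comparison of local and global moments of the degrees, in the spirit of \cite{ATW}.

\smallskip

We first locate the exponents of $\tau_X$ for $X\neq0$, counted with multiplicity. Observe that if a bounded number of integers are at most $\lambda m+O(1)$ and have mean $\lambda m$, then each of them is $\lambda m+O(1)$.
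\begin{itemize}
\item We have $\tau_V=1$ and $\tau_H=t^m$.
\item Let $\rk X=2$ and $|\A_X|=k$. By \eqref{eq:K}, $\tau_X=K_X-1+kt^m$ has $k-1$ exponents, with sum $km$. By (F2) for binary forms, $\deg K_X\leqslant km/(k-1)+O(1)$. So each exponent is $km/(k-1)+O(1)$. For $k=2$ we have $\tau_X=t^{2m}$.
\item Let $\A_X$ be of type $B_3$. It has $9$ hyperplanes, and $6$, $4$, $3$ flats of rank two with $k=2$, $3$, $4$ respectively. By \eqref{eq:K} and proposition~\ref{prop:rank3}, $\tau_X-6t^{2m}$ has degree at most $5m/3+O(1)$. Its value at $1$ is $9$ and its derivative at $1$ is $15m$. So $\tau_X$ has $6$ exponents $2m$ and $9$ exponents $5m/3+O(1)$.
\item Let $\A_X$ be of type $H_3$. It has $15$ hyperplanes, and $15$, $10$, $6$ flats of rank two with $k=2$, $3$, $5$ respectively. In the same way, $\tau_X$ has $15$ exponents $2m$ and $30$ exponents $3m/2+O(1)$.
\item Let $\A_X$ be of type $A_3$, or reducible of rank three. Then all exponents are at least $2m-O(1)$, by proposition~\ref{prop:adapted} and corollary~\ref{cor:prod}.
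\end{itemize}

Next we bound the degree of $K_0$. Each of the four root systems contains a subsystem of type $D_4$. In a suitable basis of $V^*$, with coordinates $z_1,\ldots,z_4$, it therefore contains the eight roots $\epsilon_i\pm\epsilon_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. These points of $\PP^3$ form the reduced complete intersection of the quadrics
$$z_1z_2,\qquad z_3z_4,\qquad z_1^2+z_2^2-z_3^2-z_4^2.$$
Powers of a complete intersection ideal are unmixed, so a non-zero form which vanishes to order $a$ at these points has degree at least $2a$. By (F2), $(S/J_0)_d=0$ for $d\geqslant2m-1$. Hence $\deg K_0\leqslant2m+2$.

For a polynomial $P=\sum_ip_it^i$ and $j\in\{1,2,3\}$, set
$$I_j(P)=\sum_{i\leqslant2m+2}p_i\Big(\frac{2m+2-i}{m}\Big)^j.$$
Since $K_0$ is divisible by $(1-t)^4$ and has degree at most $2m+2$, we have $I_j(K_0)=0$. Let $n_T$ be the number of flats of type $T$. By \eqref{eq:K} and the list above, $I_j(\tau_0)$ tends to
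$$\iota_j=-2^j+|\A|-2n_{A_2}\Big(\frac12\Big)^j-3n_{B_2}\Big(\frac23\Big)^j-4n_{I_2(5)}\Big(\frac34\Big)^j+9n_{B_3}\Big(\frac13\Big)^j+30n_{H_3}\Big(\frac12\Big)^j.$$
The numbers of flats (see \cite[Section 6.4 and Appendix C]{OT}) give the following values.
$$\begin{array}{c|cccccc|ccc}
W&|\A|&n_{A_2}&n_{B_2}&n_{I_2(5)}&n_{B_3}&n_{H_3}&\iota_1&\iota_2&\iota_3\\\hline
D_4&12&16&0&0&0&0&-6&0&0\\
B_4&16&16&6&0&4&0&-2&0&0\\
F_4&24&32&18&0&24&0&26&4&0\\
H_4&60&200&0&72&0&60&542&244&211/2
\end{array}$$
By lemma~\ref{lem:tau}, $\tau_0$ has non-negative coefficients. Hence $\iota_1\geqslant0$, and $\iota_2^2\leqslant\iota_1\iota_3$ by the Cauchy--Schwarz inequality. The first inequality fails for $D_4$ and $B_4$. The second fails for $F_4$, and also for $H_4$, since $244^2=59536$ and $542\cdot211/2=57181$. This contradiction shows that b) implies c). \qed

\medskip

For each of the remaining groups, the module $M(\A)$ is thus free for only finitely many $r$. We have not determined these finite sets, nor the Hilbert series in the non-free cases.

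\end{document}
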